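\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage{amssymb}

\newtheorem{teo}{THEOREM}[section]
\newtheorem{prop}[teo]{PROPOSITION}
\newtheorem{lem}[teo]{LEMMA}
\newtheorem{ejem}[teo]{EXAMPLE}
\newtheorem{obser}[teo]{Remark}
\newtheorem{defi}[teo]{DEFINITION}
\newenvironment{proof}{\noindent\sf Proof. }{\hfill$\Box$\medskip}

\def\Mod{\mbox{\rm -Mod}}
\def\Hom{\mathop{\rm Hom}\nolimits}
\def\Ker{\mathop{\rm Ker}\nolimits}
\def\Ima{\mathop{\rm Im}\nolimits}
\def\A{\mathcal{A}}
\def\bb{\mathcal{B}}
\def\cc{\mathcal{C}}
\def\dd{\mathcal{D}}
\def\M{\mathcal{M}}
\def\N{\mathcal{N}}
\def\cat#1{\langle #1\rangle}

\begin{document}
\sf

\title{Galois coverings and smash extensions of $k$-categories through families of idempotents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cibils and Solotar proved that, for a finite group, Galois coverings and smash extensions of $k$-categories agree up to Morita equivalence. We obtain both directions of their theorem from a single identity in the smash category, applied to two families of idempotents. No duality theorem, matrix category or Morita context is needed. We also give a short direct proof of their result that Morita equivalences are composed of contractions and expansions.
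\end{abstract}

\section{\sf Introduction}

Let $k$ be a field. By a $k$-category $\cc$ we mean a category with a non-empty set of objects $\cc_0$, a vector space ${}_y\cc_x$ of morphisms from $x$ to $y$ for each pair of objects, and a bilinear composition, see \cite{mi}. Functors and equivalences are $k$-linear. A $\cc$-module is a functor from $\cc$ to vector spaces, and two $k$-categories are \emph{Morita equivalent} when their categories of modules are equivalent. All our arguments remain valid over a commutative ring.

A finite group $G$ can act on a $k$-category in two extreme ways. If it permutes the objects freely there is a Galois covering $\cc\to\cc/G$. If it fixes every object there is a smash extension $\A\to\A\#kG$. The main theorem of Cibils and Solotar \cite[Theorems 4.9 and 4.10]{ciso} states that each situation can be converted into the other without changing the Morita classes of the two categories. Our purpose is to give a simpler proof.

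In \cite{ciso} the two directions are handled separately, and most of the work goes into starting from a covering $\cc\to\bb$. First $\cc$ is identified with the category $\bb\#G$ of \cite{cima}, which is contracted to $\bb\#k^G$. Next a categorical form of the Cohen--Montgomery duality theorem \cite{como} identifies $(\bb\#k^G)\#kG$ with a matrix category. Finally this matrix category is shown to be Morita equivalent to $\bb$, either by Morita contexts or by an inflation and a contraction. The duality theorem has since been extended in several directions, see for instance \cite{as1,as2,st}.

We do not compute the double smash product. Although $G$ fixes the objects of $\A$, it may permute freely the indices of a family of idempotents $e_x$ of $\A$. In the smash category we then have
$$e_y\,(f\otimes s)\,e_x=e_y\,f\,e_{sx}\otimes s .$$
This says that, between these idempotents, the smash category has the morphisms of a Galois quotient. The Dirac masses of $\bb\#k^G$ form one such family, and they give the first direction of the theorem. Copies of the identity morphisms form another, and they give the converse. The only Morita theory required is the Peirce decomposition of a module.

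The principle behind this identity has a history. For finite dimensional algebras, the relation between coverings and skew group algebras of free actions goes back to de la Pe\~na \cite{pe} and to Reiten and Riedtmann \cite{reri}; see \cite{llxc} for a recent account. Cibils and Marcos \cite{cima} proved that the skew category of a free action is equivalent to the quotient, and \cite[Lemma 3.4]{ciso} treats the family of copies of the identities. Proposition \ref{key} below is a form of these results. Our point is that, once it is stated for any free family of idempotents, it also proves the harder direction, and the duality theorem becomes a by-product.

The other result of \cite{ciso}, Theorem 4.7 there, describes Morita equivalence in terms of contractions and expansions. It is derived from a study of additivisation and karoubianisation, together with Freyd's version of Morita's theorem for amenable categories. In the Appendix we keep the underlying idea, which is to pass through the finitely generated projective modules (see also \cite{heso}), but we reach them by reading one direct sum in two ways. No result of the cited papers is used in our proofs.

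\section{\sf Families of idempotents}

We begin with a construction which includes both the expansions and the inflations of \cite{ciso}.

\begin{defi}
A \emph{family of idempotents} of a $k$-category $\A$ is a set $X$ together with, for each $x\in X$, an object $a_x$ and an idempotent endomorphism $e_x$ of $a_x$. The category $\A_X$ has set of objects $X$ and morphisms
$${}_y(\A_X)_x=e_y\left({}_{a_y}\A_{a_x}\right)e_x ,$$
composed as in $\A$. The identity of $x$ is $e_x$.

The family is \emph{complete} if for every object $a$ the set $X_a=\{x\mid a_x=a\}$ is finite and the $e_x$ with $x\in X_a$ are pairwise orthogonal with sum $1_a$. In that case $\A_X$ is called an \emph{expansion} of $\A$.
\end{defi}

Any family gives a functor
$$R:\A\Mod\longrightarrow\A_X\Mod,\qquad {}_x(R\M)=e_x\,({}_{a_x}\M).$$

\begin{ejem}\label{inflation}
Let $F$ be a non-empty set and let $X=\A_0\times F$, the idempotent of index $(a,i)$ being $1_a$. Then $\A_X$ is the \emph{inflation} $I_F\A$. Forgetting the second coordinate is a fully faithful functor $I_F\A\to\A$ which is surjective on objects, hence an equivalence. The functor $R$ is the restriction along this equivalence.
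\end{ejem}

The next statement is the classical Peirce decomposition; compare \cite[Proposition 2.8]{ciso}.

\begin{prop}\label{peirce}
If $X$ is complete, then $R$ is an equivalence.
\end{prop}

\begin{proof}
For an $\A_X$-module $\N$ put ${}_a(S\N)=\bigoplus_{x\in X_a}{}_x\N$, and let $f\in{}_b\A_a$ act by the matrix $(e_yfe_x)_{y\in X_b,\,x\in X_a}$. Inserting $1_b=\sum e_y$ between $g$ and $f$ shows that the matrix of $gf$ is the product of the matrices. By orthogonality the matrix of $1_a$ is the identity. So $S\N$ is an $\A$-module.

If $f=e_yfe_x$, its matrix has $f$ in position $(y,x)$ and zero elsewhere. In particular $e_x$ acts as the projection onto ${}_x\N$, and $RS\N=\N$. For an $\A$-module $\M$ we have ${}_a\M=\bigoplus_{x\in X_a}e_x({}_a\M)$, and $fm=\sum_y(e_yfe_x)m$ when $m=e_xm$. Thus $SR\M=\M$. Both identifications are natural.
\end{proof}

\section{\sf Free families in $kG$-module categories}

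In this section $G$ is any group. A \emph{free $G$-category} is a $k$-category $\cc$ on which $G$ acts by automorphisms, the action on $\cc_0$ being free. The objects of the quotient $\cc/G$ are the orbits, and the space of morphisms from $\alpha$ to $\beta$ is the space of $G$-coinvariants of $\bigoplus_{x\in\alpha,\,y\in\beta}{}_y\cc_x$. Writing $[f]$ for the class of $f$, we have $[sf]=[f]$, and composition is determined by $[g][f]=[gf]$ for composable $g$ and $f$. The projection $\pi:\cc\to\cc/G$ is called a \emph{Galois covering} with group $G$.

Fix $x\in\alpha$ and $y\in\beta$. By freeness, the above direct sum is the direct sum of the $G$-translates of its subspace $\bigoplus_s{}_y\cc_{sx}$. Hence $f\mapsto[f]$ induces an isomorphism
\begin{equation}\label{cover}
\bigoplus_{s\in G}{}_y\cc_{sx}\ \stackrel{\sim}{\longrightarrow}\ {}_\beta(\cc/G)_\alpha .
\end{equation}

A \emph{$kG$-module category} is a $k$-category $\A$ on which $G$ acts by automorphisms fixing every object. The smash category $\A\#kG$ has the same objects, morphisms ${}_b\A_a\otimes kG$, and composition
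$$(g\otimes t)(f\otimes s)=g\,t(f)\otimes ts .$$
The \emph{smash extension} is the functor $\iota:\A\to\A\#kG$ given by $f\mapsto f\otimes1$. Through $\iota$, a family of idempotents $X$ of $\A$ is also one of $\A\#kG$, and it remains complete if it was. We denote by $\iota_X:\A_X\to(\A\#kG)_X$ the induced functor.

\begin{defi}
A family of idempotents $X$ of a $kG$-module category is \emph{free} if $X$ is endowed with a free action of $G$ such that $a_{sx}=a_x$ and $e_{sx}=s(e_x)$ for all $s\in G$ and $x\in X$.
\end{defi}

For such a family $s$ maps ${}_y(\A_X)_x$ to ${}_{sy}(\A_X)_{sx}$, so $\A_X$ is a free $G$-category.

\begin{prop}\label{key}
Let $X$ be a free family in a $kG$-module category $\A$. There is an equivalence
$$Q:(\A\#kG)_X\longrightarrow\A_X/G$$
such that $Q\iota_X$ is the Galois covering $\pi:\A_X\to\A_X/G$.
\end{prop}

\begin{proof}
Since $(e_y\otimes1)(f\otimes s)(e_x\otimes1)=e_yfe_{sx}\otimes s$, we have
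$${}_y\left((\A\#kG)_X\right)_x=\bigoplus_{s\in G}{}_y(\A_X)_{sx}\otimes s .$$
Let $Q$ send $x$ to its orbit, and $f\otimes s$ to the class of the morphism $f:sx\to y$ of $\A_X$. It is surjective on objects, and by (\ref{cover}) it is bijective on each space of morphisms. For $f:sx\to y$ and $g:ty\to z$ we have
$$Q\left((g\otimes t)(f\otimes s)\right)=[g\,t(f)]=[g][t(f)]=[g][f].$$
Finally $Q(f\otimes1)=[f]$, so $Q$ preserves identities and $Q\iota_X=\pi$.
\end{proof}

\section{\sf From coverings to smash extensions and back}

Let $\pi:\cc\to\bb=\cc/G$ be a Galois covering with $G$ finite. We first recall the smash extension which is associated to it in \cite{ciso}.

Choose an object $\alpha_1$ in each orbit $\alpha$ and put $\alpha_s=s^{-1}\alpha_1$, so that $u\alpha_s=\alpha_{su^{-1}}$. The orbit of the pair $(\alpha_s,\beta_t)$ depends only on $r=ts^{-1}$. Hence so does the image of ${}_{\beta_t}\cc_{\alpha_s}$ in ${}_\beta\bb_\alpha$, which we denote ${}_\beta\bb_\alpha^{\,r}$. By (\ref{cover}),
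\begin{equation}\label{grading}
\pi:{}_{\beta_t}\cc_{\alpha_s}\stackrel{\sim}{\longrightarrow}{}_\beta\bb_\alpha^{\,ts^{-1}}
\qquad\mbox{and}\qquad
{}_\beta\bb_\alpha=\bigoplus_{r\in G}{}_\beta\bb_\alpha^{\,r}.
\end{equation}
Identities have degree $1$. Composable morphisms of degrees $r$ and $r'$ lift to $\alpha_1\to\beta_r\to\gamma_{r'r}$, so their composite has degree $r'r$. This is the grading of $\bb$ considered in \cite{gr,cima}.

Let $k^G$ be the Hopf algebra of functions on $G$, with its basis of Dirac masses $\delta_s$ and comultiplication $\Delta\delta_t=\sum_r\delta_r\otimes\delta_{r^{-1}t}$. The element $\delta_r$ acts on a morphism $b$ of $\bb$ by taking its component $b^r$ of degree $r$. The category $\bb\#k^G$ has the objects of $\bb$ and morphisms ${}_\beta\bb_\alpha\otimes k^G$. The smash product rule $(c\otimes h)(b\otimes h')=\sum c\,(h_1b)\otimes h_2h'$ reads
\begin{equation}\label{product}
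(c\otimes\delta_t)(b\otimes\delta_s)=c\,b^{ts^{-1}}\otimes\delta_s ,
\end{equation}
and the identity of $\alpha$ is $\sum_s1_\alpha\otimes\delta_s$. Since right translation of $s$ and $t$ does not change $ts^{-1}$, the formula $u(b\otimes\delta_s)=b\otimes\delta_{su^{-1}}$ makes $\bb\#k^G$ a $kG$-module category. Its smash extension is the one \emph{associated} to the covering.

\begin{lem}\label{dirac}
Let $\A=\bb\#k^G$. The idempotents $e_{\alpha_s}=1_\alpha\otimes\delta_s$, indexed by the $G$-set $X=\cc_0$, form a complete free family of $\A$, and $\A_X$ is isomorphic to $\cc$ as a $G$-category.
\end{lem}

\begin{proof}
By (\ref{product}) the $e_{\alpha_s}$ at $\alpha$ are orthogonal idempotents, and their sum is the identity. The family is free because $u(e_{\alpha_s})=e_{\alpha_{su^{-1}}}=e_{u\alpha_s}$. Again by (\ref{product}),
$$e_{\beta_t}\left({}_\beta\A_\alpha\right)e_{\alpha_s}={}_\beta\bb_\alpha^{\,ts^{-1}}\otimes\delta_s ,$$
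so by (\ref{grading}) the map $f\mapsto[f]\otimes\delta_s$ is an isomorphism from ${}_{\beta_t}\cc_{\alpha_s}$ onto this space. These maps preserve identities. They preserve composition, since $([g]\otimes\delta_t)([f]\otimes\delta_s)=[gf]\otimes\delta_s$ for $f:\alpha_s\to\beta_t$ and $g:\beta_t\to\gamma_r$. They commute with $G$, since $uf$ is sent to $[f]\otimes\delta_{su^{-1}}$.
\end{proof}

We can now prove the two halves of the theorem of Cibils and Solotar.

\begin{teo}\label{direct}
Let $\cc\to\bb$ be a Galois covering with finite group $G$, and let $\bb\#k^G\to(\bb\#k^G)\#kG$ be the associated smash extension. Then $\bb\#k^G$ is Morita equivalent to $\cc$, and $(\bb\#k^G)\#kG$ is Morita equivalent to $\bb$.
\end{teo}

\begin{proof}
Take $\A$ and $X$ as in Lemma \ref{dirac}. The family $X$ is complete in $\A$ and in $\A\#kG$. By Proposition \ref{peirce}, $\A$ is Morita equivalent to $\A_X\cong\cc$, and $\A\#kG$ is Morita equivalent to $(\A\#kG)_X$. By Proposition \ref{key}, the last category is equivalent to $\A_X/G\cong\cc/G=\bb$.
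\end{proof}

Conversely, let $\A$ be a $kG$-module category. The family $X=\A_0\times G$ of Example \ref{inflation} is free for the action $u(a,s)=(a,us)$. The resulting Galois covering $I_G\A\to(I_G\A)/G$ is the one which \cite{ciso} associates to the smash extension of $\A$. Here $G$ need not be finite.

\begin{teo}\label{converse}
Let $\A\to\A\#kG$ be a smash extension, and let $I_G\A\to(I_G\A)/G$ be the associated Galois covering. Then $I_G\A$ is equivalent to $\A$, and $(I_G\A)/G$ is equivalent to $\A\#kG$.
\end{teo}

\begin{proof}
By Example \ref{inflation}, $\A$ is equivalent to $\A_X=I_G\A$, and $\A\#kG$ is equivalent to $(\A\#kG)_X$. By Proposition \ref{key}, the last category is equivalent to $\A_X/G$.
\end{proof}

\begin{obser}
The proofs also match the two functors. Denote restriction of modules by a star. For any free family the diagram
$$\begin{array}{ccccc}
(\A\#kG)\Mod&\stackrel{R}{\longrightarrow}&(\A\#kG)_X\Mod&\stackrel{Q^*}{\longleftarrow}&(\A_X/G)\Mod\\[3pt]
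\downarrow{\scriptstyle\iota^*}&&\downarrow{\scriptstyle\iota_X^*}&&\downarrow{\scriptstyle\pi^*}\\[3pt]
\A\Mod&\stackrel{R}{\longrightarrow}&\A_X\Mod&=&\A_X\Mod
\end{array}$$
commutes, by the definition of $R$ and because $Q\iota_X=\pi$. In both theorems the horizontal functors are equivalences. So performing the two constructions one after the other, in either order, gives back the original restriction functor up to equivalences of its source and target. In this sense they are inverse to each other.
\end{obser}

\begin{obser}
For the family of Lemma \ref{dirac}, the functor $Q$ identifies each Peirce component of ${}_\beta((\bb\#k^G)\#kG)_\alpha$ with ${}_\beta\bb_\alpha$, compatibly with composition. Hence the morphisms of $(\bb\#k^G)\#kG$ are the $G\times G$ matrices with entries in $\bb$. This recovers the categorical Cohen--Montgomery duality of \cite[Lemma 4.3]{ciso}.
\end{obser}

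It remains to consider general Morita equivalences. Given a partition of the objects of a $k$-category into finite sets, the \emph{contraction} along it has these sets as objects, and matrices of morphisms as morphisms. The following is \cite[Theorem 4.7]{ciso}; its proof is in the Appendix.

\begin{teo}\label{morita}
If $\cc$ and $\dd$ are Morita equivalent $k$-categories, then $\dd$ is obtained from $\cc$ by two contractions and two expansions, up to equivalences of categories.
\end{teo}

\section{\sf Appendix: contractions and expansions}

For a family $U=(U_i)_{i\in I}$ of $\cc$-modules, let $\cat{U}$ be the $k$-category with set of objects $I$ whose morphisms from $i$ to $j$ are $\Hom(U_j,U_i)$, composed in reverse order. We use two facts.

\begin{itemize}
\item[(a)] If two families have the same members up to isomorphism and repetition, their categories are equivalent. Indeed both are equivalent to the opposite of the same full subcategory of $\cc\Mod$.
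\item[(b)] If $I$ is partitioned into finite sets $I_j$ and $S_j=\bigoplus_{i\in I_j}U_i$, then $\cat{S}$ is the contraction of $\cat{U}$ along the partition, and $\cat{U}$ is the expansion of $\cat{S}$ along the projectors onto the summands. This is the matrix notation for maps between finite direct sums.
\end{itemize}

\noindent Proof of Theorem \ref{morita}. Let $F:\cc\Mod\to\dd\Mod$ be an equivalence. Let $U_x={}_-\cc_x$ for $x\in\cc_0$, and for $y\in\dd_0$ let $V_y$ be the image of ${}_-\dd_y$ under a quasi-inverse of $F$. Yoneda's Lemma gives
\begin{equation}\label{yoneda}
\Hom(U_x,\M)\cong{}_x\M,\qquad\Hom(V_y,\M)\cong{}_y(F\M),
\end{equation}
as well as $\cat{U}\cong\cc$ and $\cat{V}\cong\dd$.

Every module is a quotient of a direct sum of representable ones. Hence each $V_y$ is a quotient of a direct sum of members of $U$. By (\ref{yoneda}) the functor $\Hom(V_y,-)$ preserves epimorphisms and direct sums, so the quotient map has a section, and this section lands in a finite subsum. Thus $V_y$ is a summand of a finite sum of members of $U$. The same holds with $U$ and $V$ exchanged. Consequently the finite sums of members of $U$ and those of members of $V$ have the same direct summands, up to isomorphism.

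Consider all tuples $j=(x_1,\dots,x_n;e)$, where $n\geq1$, the $x_i$ are objects of $\cc$, and $e$ is an idempotent endomorphism of $S_j=U_{x_1}\oplus\cdots\oplus U_{x_n}$. We read this module in two ways:
$$U_{x_1}\oplus\cdots\oplus U_{x_n}\ =\ S_j\ =\ \Ima e\oplus\Ker e .$$
As $j$ varies, the terms on the left form a family $U'$, which is $U$ with repetitions. The terms on the right form a family $U''$, consisting of all the summands of finite sums of members of $U$. Define $T$, $V'$ and $V''$ from $V$ in the same way as $S$, $U'$ and $U''$ from $U$. We have just seen that $U''$ and $V''$ have the same members up to isomorphism. By (a) and (b),
$$\cc\simeq\cat{U'}\stackrel{\rm contr.}{\longrightarrow}\cat{S}\stackrel{\rm exp.}{\longrightarrow}\cat{U''}\simeq\cat{V''}\stackrel{\rm contr.}{\longrightarrow}\cat{T}\stackrel{\rm exp.}{\longrightarrow}\cat{V'}\simeq\dd ,$$
which proves the theorem.\hfill$\Box$

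\begin{obser}
This chain induces the given equivalence $F$. For each family $W$ in the chain, a $\cc$-module $\M$ gives a $\cat{W}$-module $\Hom(W,\M)$. These modules correspond to each other, naturally in $\M$, under restriction in the steps of type (a), and under the equivalence $R$ of Proposition \ref{peirce} in the steps of type (b). By (\ref{yoneda}) the first of them is $\M$ and the last is $F\M$.
\end{obser}

\begin{obser}
The convention that $F$ is $k$-linear is needed, since every step of the chain induces a $k$-linear equivalence of module categories. An arbitrary equivalence of module categories is additive, and it is covered by the same proof with $\mathbb{Z}$ in place of $k$.
\end{obser}

\end{document}
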